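# Optimal decentralized optimization without problem or network constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a strongly convex problem with condition number $\kappa$ on a network with inverse spectral gap $\chi$. Tuned decentralized methods need $\Theta(\sqrt{\kappa\chi}\log(1/\varepsilon))$ communication rounds. The best bound for methods that know no problem or network constants has been $O(\kappa\chi\log(1/\varepsilon))$. We close this gap with a deterministic method that uses only neighbor communication and allows locally smooth losses and any common convex regularizer. It attains the lower bound for tuned methods at every price of communication relative to computation. A companion method gives accelerated rates for convex problems with private nonsmooth terms. We also show that one advantage of tuned methods cannot be recovered: without knowledge of the network, deterministic anonymous agents need $\Omega(1/\varepsilon)$ gradient calls on some networks, although $O(\log(1/\varepsilon))$ suffice when $\chi$ is known.

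## 1. Problem and results

We study
$$
\min_{x\in\mathbb R^d}\ u(x)=\frac1m\sum_{i=1}^m\big(f_i(x)+r_i(x)\big).\tag{P}
$$
Agent $i$ holds a convex $f_i:\mathbb R^d\to\mathbb R$ with locally Lipschitz gradient, and a proper closed convex $r_i$. The agents are the vertices of a connected undirected graph. The gossip matrix $W$ is symmetric and stochastic, and its off-diagonal entries are positive exactly on the edges. Put $\chi=\max\{1,(1-\lambda_2(W))^{-1}\}$.

In a synchronous *round*, each agent sends $O(1)$ vectors and scalars to its neighbors and evaluates at most one proximal map of $r_i$. In a *gradient call*, each agent evaluates $\nabla f_i$ once. If a gradient call costs $1$ and a round costs $\tau$, the total cost is called *time*. Agents know their own row of $W$ and a common starting point $x_0$. They have no identifiers.

### Previous work

**Tuned methods.** Let the $f_i$ be $L$-smooth and $\mu$-strongly convex, and let $\kappa=L/\mu$. Scaman et al. [1] proved that black-box gossip methods need time
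$$
\Omega\big(\sqrt\kappa\,(1+\tau\sqrt\chi)\log(1/\varepsilon)\big).\tag{1}
$$
This bound is attained with dual gradients in [1], with primal gradients in [2], and with a common regularizer in [3]. All these methods use $L$, $\mu$ and $\chi$. For smooth convex problems with initial distance $R$, the lower bound is $\Omega((1+\tau\sqrt\chi)\sqrt{LR^2/\varepsilon})$ [4].

**Parameter-free methods.** Kuruzov, Scutari and Gasnikov [5] obtained linear convergence without these constants, and [6] strengthened the guarantees under neighbor-only communication. Chen, Kuruzov and Scutari [7], our starting point, treat (P) under local smoothness. The paper [8] removes the line search, and [9] treats private constraints using a network-wide maximum. To our knowledge, the best bounds in this line of work are $O(\kappa\chi\log(1/\varepsilon))$ under strong convexity and $O(1/\varepsilon)$ under convexity, for both rounds and gradient calls.

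### New results

Our algorithms have two inputs: an accuracy, and an integer $n\ge1$ that sets the number of rounds per gradient call. Every $n$ is allowed. Neither algorithm uses $L$, $\mu$, $\chi$, $m$, the diameter, or function values.

Write $X=(x_1,\dots,x_m)$, $\|X\|^2=\sum_i|x_i|^2$ and $X^*=(x^*,\dots,x^*)$.

**Theorem 1 (strongly convex problems).** Let every $f_i$ be $\mu$-strongly convex and $L$-smooth, and let $r_i=r$ for all $i$. Suppose $v_0\in\partial r(x_0)$, and put
$$
\Gamma^2=\sum_i|\nabla f_i(x_0)+v_0|^2,\qquad N_*=\sqrt\kappa\,(1+\sqrt\chi/n).
$$
Run Algorithm A with inputs $\varepsilon\in(0,\frac12]$ and $n$. After
$$
O\big(N_*\log(N_*/\varepsilon)\big)\ \text{gradient calls and}\ \ O\big(nN_*\log(N_*/\varepsilon)\big)\ \text{rounds},
$$
and at all later times, its output satisfies $\|X-X^*\|\le\varepsilon\Gamma/\mu$. The implied constants are absolute.

Smoothness is needed only on the ball of radius $3\rho$ about $x_0$, where
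$$
\rho=1+C_0\sqrt{\max_i\ell_i/\mu}\;\Gamma/\mu,\qquad \ell_i=|\nabla f_i(x_0+e_1)-\nabla f_i(x_0)|.
$$
Here $e_1$ is the first coordinate vector and $C_0$ is an absolute constant.

The point $x_0=\operatorname{prox}_r(0)$ is always admissible. Taking $n=\lceil1/\tau\rceil$ gives time
$$
O\big(\sqrt\kappa\,(1+\tau\sqrt\chi)\log(\kappa\chi/\varepsilon)\big).
$$
This matches (1) up to an absolute constant once $\varepsilon\le1/(\kappa\chi)$. There is no additional term in $m$ or the diameter. Section 3.5 removes the input $\varepsilon$ at a polylogarithmic cost in the asymptotic rate.

With private $r_i$, linear convergence is impossible in general [10]. The next theorem covers that case, including private constraint sets.

**Theorem 2 (convex problems).** Suppose that $v_i\in\partial r_i(x^*)$ and $\sum_i(\nabla f_i(x^*)+v_i)=0$. With bars denoting averages over agents, put
$$
R=|x_0-x^*|>0,\qquad \zeta^2=\frac1m\sum_i|\nabla f_i(x^*)+\bar v|^2,\qquad \gamma^2=\frac1m\sum_i|v_i-\bar v|^2 .
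$$
Let $L>0$ be such that all $f_i$ are $L$-smooth on the ball of radius $9\sqrt m(R+\zeta/L)$ about $x_0$; such an $L$ always exists. Run Algorithm B with inputs $\lambda>0$ and $n$, and write $\varepsilon=\lambda R^2$ and
$$
H_*=n+(n+\sqrt\chi)\sqrt{\frac{LR^2}{\varepsilon}}+\sqrt\chi\,\frac{\gamma R}{\varepsilon}+\sqrt\chi\Big(\frac{\zeta R}{\varepsilon}\Big)^{1/3}.
$$
After $O(H_*)$ rounds and $O(H_*/n)$ gradient calls, and at all later times, the output satisfies
$$
\Big|\frac1m\sum_i\big(\bar f(x_i)+r_i(x_i)\big)-u(x^*)\Big|\le29\varepsilon,\qquad Ld_X^2+\gamma d_X\le5\varepsilon,
$$
where $d_X^2=\frac1m\sum_i|x_i-\bar x|^2$.

For a common regularizer one can take $v_i=-\nabla\bar f(x^*)$, so $\gamma=0$. With $n=\lceil 1/\tau\rceil$, the time then matches the smooth convex lower bound as $\varepsilon\to0$.

If $n$ is of order $\sqrt\chi$, Theorem 1 is optimal in rounds and gradient calls simultaneously. No method can achieve this without information about the network, at least if it is deterministic and anonymous.

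**Theorem 3 (the cost of not knowing the network).** Consider cycles of length $m\ge3$ with weights $1/3$, and problems with $d=1$, $r_i=0$, $x_0=0$ and $\frac12\le f_i''\le\frac32$. Let all agents run the same deterministic program, which does not depend on $m$. It may query values and derivatives and send messages of any size.

Suppose that, for some nondecreasing function $t$, its output after $t(m)$ rounds always satisfies $\|X-X^*\|\le2\varepsilon\Gamma$. If $\varepsilon$ is small enough, then on some instance the agents make on average $\Omega(1/\varepsilon)$ queries within these rounds.

On this class, Theorem 1 with $n=\lceil\sqrt\chi\rceil$ uses $O(\log(1/\varepsilon))$ gradient calls.

### The idea

A doubling search finds one unknown constant at constant overhead, but here there are three. We design a proximal phase in which $L$ and $\chi$ only impose a lower bound on the length of the phase, so one doubling search handles both.

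The remaining constant, $\mu$, is estimated separately by each agent. The agents cannot wait to agree on it, because a phase may be shorter than the diameter. They only keep their estimates *slowly varying* along edges. A Lyapunov function weighted by these estimates then contracts in every phase. An agent that observes enough curvature makes progress, and an agent that does not halves its own weight.

We build on gradient sliding [11], gradient tracking [12], consensus penalties [13], polynomial gossip [1] and neighbor-wise minima [5]. The use of slowly varying weights is in the spirit of Combes–Thomas estimates [14].

## 2. Tools

Put $F(X)=\sum_if_i(x_i)$ and $h_i=f_i+r_i$. Let $\Pi$ subtract the average over agents. For each edge $e=ij$, with a fixed orientation, let $(BX)_e=\sqrt{w_{ij}}(x_i-x_j)$. Then
$$
B^\top B=I-W,\qquad \|\Pi X\|^2\le\chi\|BX\|^2 .
$$
Write $D_\phi(x,y)=\phi(x)-\phi(y)-\langle\nabla\phi(y),x-y\rangle$. A convex, globally $L$-smooth $\phi$ satisfies
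$$
|\nabla\phi(x)-\nabla\phi(y)|^2\le2L\,D_\phi(x,y).\tag{2}
$$

### 2.1 Gossip without the spectral gap

Let $q_H(x)=\dfrac{1-\mathsf T_H(x)}{H^2(1-x)}$, where $\mathsf T_H$ is the Chebyshev polynomial. This is the normalized Fejér kernel. It has degree $H-1$, and on $[-1,1]$
$$
q_H(1)=1,\qquad 0\le q_H\le1,\qquad(1-x)q_H(x)\le2/H^2.\tag{3}
$$
To compute $q_H(W)A=U_H/H^2$ in $H-1$ rounds, use $U_0=0$, $U_1=A$ and $U_{t+1}=2WU_t-U_{t-1}+2A$.

### 2.2 A sliding routine

We use the following form of accelerated gradient sliding [11]. Let $|X|_a^2=\sum_ia_i|x_i|^2$ with $a_i>0$. Consider $\Psi=F+Q+\psi$, where $Q$ is a nonnegative combination of the terms $|(BX)_e|^2$, and $\psi$ is proper, closed, convex and separable over agents.

**Slide$(\Psi,a,N,Z_0)$.** Put $H=nN$ and $X_0=\tilde Z_0=Z_0$. For each block $j=1,\dots,N$:

1. Evaluate $g_j=\nabla F\big(((j-1)^2X_{(j-1)n}+(2j-1)\tilde Z_{j-1})/j^2\big)$.
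2. For $t=(j-1)n+1,\dots,jn$, put $\omega_t=(2t-1)/((2j-1)n^2)$ and
$$
\begin{aligned}
Y_t&=\big((t-1)^2X_{t-1}+(2t-1)Z_{t-1}\big)/t^2,\\
Z_t&=\arg\min_Z\Big\{(2t-1)\big(\langle g_j+\nabla Q(Y_t),Z\rangle+\psi(Z)\big)+2H^2\big(\omega_t|Z-\tilde Z_{j-1}|_a^2+|Z-Z_{t-1}|_a^2\big)\Big\},\\
X_t&=\big((t-1)^2X_{t-1}+(2t-1)Z_t\big)/t^2 .
\end{aligned}
$$
3. Set $\tilde Z_j=\sum_t\omega_tZ_t$, summing over the block.

Return $X_H$.

The routine uses $N$ gradient calls and $H$ rounds. Agent $i$'s output depends on $Z_0$ only through agents within distance $H$ of $i$.

**Lemma 4.** Suppose $F$ is $N^2$-smooth and $Q$ is $H^2$-smooth in the norm $|\cdot|_a$. For every $Z_0$ and every $U\in\operatorname{dom}\psi$,
$$
\Psi(X_H)-\Psi(U)\le4|U-Z_0|_a^2 .
$$
If $Y$ is the output or a point where $\nabla F$ is evaluated, then
$$
|Y-U|_a^2\le2|U-Z_0|_a^2+\Psi(U)-\inf\Psi .
$$

*Proof.* Let $\phi$ be convex and $\Lambda$-smooth, and let $A\ge0$ and $w>0$. Put $X^+=(AX+wZ)/(A+w)$ and $Y=(AX+wZ^-)/(A+w)$. Smoothness and convexity at $Y$ give
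$$
(A+w)(\phi(X^+)-\phi(U))\le A(\phi(X)-\phi(U))+w\langle\nabla\phi(Y),Z-U\rangle+\frac{\Lambda w^2}{2(A+w)}|Z-Z^-|_a^2 .
$$
Apply this to $Q$ at each step, with $w=2t-1$ and $A+w=t^2$. Apply it to $F$ on each block, with $w=(2j-1)n^2$, $A+w=(jn)^2$ and $Z=\tilde Z_j$. In both cases the last coefficient is at most $2H^2$. The $\omega_t$ sum to one on a block, so $|\tilde Z_j-\tilde Z_{j-1}|_a^2\le\sum_t\omega_t|Z_t-\tilde Z_{j-1}|_a^2$.

Strong convexity of the problem defining $Z_t$ gives
$$
\begin{aligned}
&(2t-1)\big(\langle g_j+\nabla Q(Y_t),Z_t-U\rangle+\psi(Z_t)-\psi(U)\big)+2H^2\big(\omega_t|Z_t-\tilde Z_{j-1}|_a^2+|Z_t-Z_{t-1}|_a^2\big)\\
&\qquad\le2H^2\big(\omega_t|U-\tilde Z_{j-1}|_a^2-\omega_t|U-Z_t|_a^2+|U-Z_{t-1}|_a^2-|U-Z_t|_a^2\big).
\end{aligned}
$$
Sum these inequalities over the first $j$ blocks, and apply Jensen's inequality to $\psi$ and $|U-\cdot|_a^2$:
$$
(jn)^2\big(\Psi(X_{jn})-\Psi(U)\big)+2H^2|U-\tilde Z_j|_a^2\le4H^2|U-Z_0|_a^2 .
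$$
Both claims follow, because the output and the query points are convex combinations of the $\tilde Z_j$. ∎

### 2.3 Local smoothness

**Lemma 5.** Let $f$ be $\mu$-strongly convex, with $\mu\ge0$, and $L$-smooth on the ball of radius $3\rho$ about $x_0$. Then some $\mu$-strongly convex, globally $(L+\mu)$-smooth function has the same values and gradients as $f$ on the ball of radius $\rho$.

*Proof.* The convex function $\phi=f-\frac\mu2|\cdot|^2$ is $L$-smooth on the large ball. For $x,y$ in the small ball, the point $x'=x-(\nabla\phi(x)-\nabla\phi(y))/L$ lies in the large ball. Hence
$$
0\le D_\phi(x',y)\le D_\phi(x,y)-|\nabla\phi(x)-\nabla\phi(y)|^2/(2L).
$$
By the extension theorem of Azagra and Mudarra [15], values and gradients that satisfy (2) on an arbitrary set extend to a convex $L$-smooth function on $\mathbb R^d$. Add back the quadratic. ∎

It therefore suffices to analyze globally smooth functions and to show that the relevant runs query gradients only in the small ball.

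## 3. The strongly convex case

### 3.1 The algorithm

Each agent holds a weight $\nu_i>0$. On an edge $e=ij$ put $\nu_e=\min(\nu_i,\nu_j)$. For a vector field on vertices or edges, $\nu^\alpha U$ denotes pointwise multiplication, and
$$
\|U\|_\alpha^2=\langle U,\nu^\alpha U\rangle .
$$
Let $\theta$ be a sufficiently small absolute constant.

**Algorithm A.** Run stages $s=1,2,\dots$. The current output is the result of the last completed stage. Stage $s$ uses
$$
N=2^s,\qquad H=nN,\qquad b=\theta H^2/2,\qquad K=\lceil7\ln(N/\varepsilon)\rceil .
$$
It starts from $X^0=(x_0,\dots,x_0)$, $S^{-1}=0$ and
$$
\nu_i^0=\min_{j:\ \operatorname{dist}(i,j)\le2sH}2^{\operatorname{dist}(i,j)/H}\ell_j .
$$
Phase $k=0,\dots,K-1$ uses the weights $\nu=\nu^k$ and has four steps.

1. **Track.** Put $G^k=\nabla F(X^k)$, $A^k=G^k+S^{k-1}$, $Y^k=q_H(W)A^k$ and $S^k=Y^k-G^k$.
2. **Solve.** Put $X^{k+1}=\mathrm{Slide}(\Psi_k,\theta\nu,N,X^k)$, where
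$$
\Psi_k(X)=F(X)+\underbrace{\tfrac b2\|BX\|_1^2}_{Q}+\underbrace{\textstyle\sum_ir(x_i)+\langle S^k,X\rangle+\tfrac12\|X-X^k\|_1^2}_{\psi}.
$$
3. **Test.** With $z_i=x_i^{k+1}-x_i^k$, agent $i$ computes
$$
c_i=\langle\nabla f_i(x_i^k+\tfrac34z_i)-\nabla f_i(x_i^k+\tfrac14z_i),z_i\rangle .
$$
It sets $\tilde\nu_i=\nu_i/2$ if $c_i<\nu_i|z_i|^2$, and $\tilde\nu_i=\nu_i$ otherwise.
4. **Spread.** Put
$$
\nu_i^{k+1}=\min_{j:\ \operatorname{dist}(i,j)\le H}\ \min\{\nu_j,\ 2^{\operatorname{dist}(i,j)/H}\tilde\nu_j\}.
$$

The result of the stage is $X^K$.

The minima over balls are computed by repeating $y_i\leftarrow\min\{y_i,\ \eta\min_{j\sim i}y_j\}$ with $\eta=1$ or $\eta=2^{1/H}$. A stage therefore costs $O(HK)$ rounds and $O(NK)$ gradient calls.

Call a stage *valid* if
$$
\theta N^2\ge4\kappa\qquad\text{and}\qquad\theta^2H^2\ge2\kappa\chi.\tag{4}
$$
In a valid stage, $\sqrt\chi/H\le\theta$ and $\chi/b\le\theta/\kappa$. Earlier stages are well defined, and we need nothing else about them.

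For the analysis, fix a valid stage, let it run indefinitely, and assume global $L$-smoothness. The constants in $C$ and $\lesssim$ are absolute and do not depend on $\theta$.

### 3.2 Slowly varying weights

Call $\nu$ *slow* if $\nu_i\le2^{1/H}\nu_j$ whenever $i$ and $j$ are adjacent.

**Lemma 6.** Every $\nu^k$ is slow, and $\mu/4\le\nu_i^{k+1}\le\tilde\nu_i\le\nu_i^k\le\ell_i$.

*Proof.* We have $\mu\le\ell_j\le L\le N^2\mu$. Agents farther than $2sH$ from $i$ therefore cannot lower the minimum defining $\nu_i^0$. So this is a minimum over all agents, and $\nu^0$ is slow.

Strong convexity gives $c_i\ge\mu|z_i|^2/2$. A weight is thus halved only if it exceeds $\mu/2$. This proves the lower bound, and the upper bounds are immediate.

Suppose $\nu=\nu^k$ is slow. Let $i\sim i'$, and let $j$ attain the minimum defining $\nu_{i'}^{k+1}$. If $\operatorname{dist}(i,j)\le H$, using the same $j$ gives $\nu_i^{k+1}\le2^{1/H}\nu_{i'}^{k+1}$. Otherwise $\operatorname{dist}(i',j)=H$, and $\nu_{i'}^{k+1}=\nu_j$ because $2\tilde\nu_j\ge\nu_j$. Some neighbor $j'$ of $j$ is within distance $H$ of $i$, so $\nu_i^{k+1}\le\nu_{j'}\le2^{1/H}\nu_j$. ∎

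In the next three lemmas, $\nu$ is slow. The first converts unweighted bounds for local maps into weighted bounds. The maps may be nonlinear.

**Lemma 7 (localization).** Let $E_o(U)\ge0$ be functions indexed by vertices or edges $o$. Suppose $E_o$ depends only on the $u_j$ within distance $H$ of $o$, or of an endpoint of $o$ if it is an edge. If $\sum_oE_o(U)\le|U|_a^2$ for all $U$, then for every $\alpha>0$,
$$
\sum_o\nu_o^\alpha E_o(U)\le2^\alpha\sum_j\nu_j^\alpha a_j|u_j|^2 .
$$

*Proof.* Fix $t>0$ and replace $u_j$ by zero wherever $\nu_j\le t/2$. By slowness, this does not change $E_o$ when $\nu_o>t$. Hence
$$
\sum_{\nu_o>t}E_o(U)\le\sum_{\nu_j>t/2}a_j|u_j|^2.
$$
Integrate against $\alpha t^{\alpha-1}dt$. ∎

**Lemma 8.**

(a) For $0<t\le2$ and $\alpha\ge0$,
$$
\|B(\nu^tZ)-\nu^tBZ\|_{\alpha-2t}\le\tfrac3H\|Z\|_\alpha .
$$
In particular, every edge field $J$ satisfies
$$
|\langle B^\top J,\nu^2Z\rangle-\langle J,\nu^2BZ\rangle|\le\tfrac3H\|J\|_1\|Z\|_3.\tag{5}
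$$

(b) Let $\alpha\in\{1,3\}$, and let $c$ be the mean of the $x_i$ with weights $\nu_i^{(\alpha+1)/2}$. Then
$$
\|X-c\|_\alpha\le4\sqrt\chi\,\|BX\|_\alpha .
$$

*Proof.* (a) On an edge $e$, let $i$ be the endpoint of larger weight. The difference on this edge has norm
$$
\sqrt{w_e}\,(\nu_i^t-\nu_e^t)|z_i|\le\tfrac3H\sqrt{w_e}\,\nu_e^t|z_i|,
$$
since $4^{1/H}-1\le3/H$. Square and sum, using $\nu_e\le\nu_i$ and $\sum_{e\ni i}w_e\le1$. For (5), take $t=2$ and $\alpha=3$ and use Cauchy–Schwarz.

(b) Let $\varphi=\nu^{1/2}\in\mathbb R^m$. By (a),
$$
\|\Pi\varphi\|\le\sqrt\chi\|B\varphi\|\le3\theta\|\varphi\|\le\tfrac12\|\varphi\|.
$$
So $\varphi$ makes an angle of at most $30^\circ$ with the all-ones vector. Each coordinate of $U=\nu^{\alpha/2}(X-c)$ is orthogonal to $\varphi$. Therefore
$$
\|U\|\le2\|\Pi U\|\le2\sqrt\chi\|BU\|\le2\sqrt\chi\|BX\|_\alpha+6\theta\|U\|,
$$
where the last step uses (a). Rearrange. ∎

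Define $\operatorname{osc}(A)=\min_{c\in\mathbb R^d}\|A-c\|_1$.

**Lemma 9.** We have $\operatorname{osc}(q_H(W)A)\lesssim\theta\operatorname{osc}(A)$. Moreover, $(I-q_H(W))A=B^\top\Theta$ for some $\Theta$ with $\|\Theta\|_1^2\le2\chi\operatorname{osc}(A)^2$.

*Proof.* Let $\tilde q$ be the polynomial $(1-q_H(x))/(1-x)$, and put $\Theta=B\tilde q(W)A$. By (3), the maps $Bq_H(W)$ and $B\tilde q(W)$ have squared operator norms at most $2/H^2$ and $\chi$. Both annihilate constants and use only inputs within distance $H$.

Apply Lemma 7 with $\alpha=1$ to $A-c$. This gives the bound on $\Theta$, and also $\|Bq_H(W)A\|_1\le\frac2H\operatorname{osc}(A)$. Lemma 8(b) completes the proof. ∎

### 3.3 Every phase contracts

Let $\hat X^{k+1}$ be the exact minimizer of $\Psi_k$. Put
$$
p^{k+1}=\nu^k(\hat X^{k+1}-X^k),\qquad J^{k+1}=b\,\nu^kB\hat X^{k+1}.
$$
By optimality there are $\xi_i^k\in\partial h_i(\hat x_i^k)$ with
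$$
\xi^k+S^{k-1}+B^\top J^k+p^k=0.\tag{6}
$$
This also holds for $k=0$ if we set $\hat X^0=X^0$, $\xi_i^0=\nabla f_i(x_0)+v_0$, $J^0=0$ and $p^0=-\xi^0$.

Define
$$
D_i^k(x)=h_i(x)-h_i(\hat x_i^k)-\langle\xi_i^k,x-\hat x_i^k\rangle,\qquad\delta_i^k=D_i^k(x_i^k).
$$
Note that $D_i^k(x)\ge D_{f_i}(x,\hat x_i^k)\ge0$. Using the weights $\nu^k$, put
$$
P_k=\|p^k\|_1^2,\qquad T_k=\frac{\|J^k\|_1^2}b+b\|BX^k\|_3^2+\sum_i\nu_i^2\delta_i^k+\frac\theta\kappa\operatorname{osc}(A^k)^2 .
$$
The Lyapunov function is $V_k=P_k+T_k/\sqrt\theta$.

**Proposition 10.** $V_{k+1}\le\frac34V_k$.

*Proof.* All norms in this proof use $\nu=\nu^k$. Replacing $\nu^k$ by $\nu^{k+1}$ can only decrease them. Abbreviate
$$
\begin{gathered}
P=P_k,\qquad T=T_k,\qquad\hat X=\hat X^{k+1},\qquad Z=X^{k+1}-X^k,\qquad E=X^{k+1}-\hat X,\\
P^+=\|p^{k+1}\|_1^2=\|\hat X-X^k\|_3^2,\qquad I^+=b\|B\hat X\|_3^2=\|J^{k+1}\|_1^2/b .
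\end{gathered}
$$

*Step 1: the error of the inner solver.* Lemma 4 applies with $a=\theta\nu$. Indeed, $L\le N^2\theta\nu_i$ by (4) and Lemma 6, and $b\|BX\|_1^2\le2b\|X\|_1^2=H^2|X|_a^2$.

By (6), for every $X$,
$$
\Psi_k(X)-\Psi_k(\hat X)=\sum_iD_i^{k+1}(x_i)+\tfrac12\|X-\hat X\|_1^2+\tfrac b2\|B(X-\hat X)\|_1^2 .
$$
This is a sum of nonnegative vertex and edge terms. Keep $\Psi_k$ fixed and start Slide at an arbitrary point $\hat X+U$. At its output these terms are local functions of $U$, and their sum is at most $4\theta\|U\|_1^2$. Lemma 7, with $\alpha=2$ and $U=X^k-\hat X$, gives
$$
\sum_i\nu_i^2\delta_i^{k+1}+\|E\|_3^2+b\|BE\|_3^2\lesssim\theta P^+.\tag{7}
$$
Since $\nu Z=p^{k+1}+\nu E$, it follows that $\|Z\|_3^2\le(1+C\sqrt\theta)P^+$.

*Step 2: what the test measures.* Define
$$
\sigma_i=\langle\xi_i^{k+1}-\xi_i^k,z_i\rangle+2\delta_i^k+2\delta_i^{k+1},\qquad\Delta=\sum_i\nu_i^2\sigma_i .
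$$
Expanding the definitions gives
$$
\sigma_i=D_i^k(x_i^k)+D_i^k(x_i^{k+1})+D_i^{k+1}(x_i^k)+D_i^{k+1}(x_i^{k+1})\ge0.\tag{8}
$$
By (2), (8) and $L\le4\kappa\nu_i$,
$$
\|G^{k+1}-G^k\|_1^2+\|\nabla F(\hat X)-G^k\|_1^2\lesssim\kappa\Delta.\tag{9}
$$

Let $\phi(t)=f_i(x_i^k+tz_i)$. Each of $D_i^k$ and $D_i^{k+1}$ is nonnegative and equals $f_i$ plus a convex function. So, for each of them, the sum of its values at the two endpoints is at least $\phi(0)+\phi(1)-2\phi(\frac12)$. As $\phi'$ is nondecreasing, (8) gives
$$
\sigma_i\ge2\int_0^{1/2}\big(\phi'(1-t)-\phi'(t)\big)\,dt\ge\tfrac12\big(\phi'(\tfrac34)-\phi'(\tfrac14)\big)=\tfrac12c_i .
$$
Hence either $\sigma_i\ge\frac12\nu_i|z_i|^2$ or $\nu_i^{k+1}\le\frac12\nu_i$. In both cases,
$$
\nu_i^{k+1}\nu_i^2|z_i|^2\le\tfrac12\nu_i^3|z_i|^2+\nu_i^2\sigma_i.\tag{10}
$$

*Step 3: disagreement is small.* Write (6) at $k+1$ as
$$
B^\top J^{k+1}+\hat v=-(\nabla F(\hat X)-G^k)-Y^k-p^{k+1},\qquad\hat v_i\in\partial r(\hat x_i).
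$$
Pair this with $\nu^2(\hat X-c)$, where $c$ is the $\nu^2$-weighted mean of $\hat X$. Constants pair to zero. Since the regularizer is common, Jensen's inequality gives
$$
\langle\hat v,\nu^2(\hat X-c)\rangle\ge\sum_i\nu_i^2\big(r(\hat x_i)-r(c)\big)\ge0 .
$$
Lemma 8(b) gives $\|\hat X-c\|_3\le4\sqrt{\chi I^+/b}$. Using (5) and (9), we obtain
$$
\Big(1-\frac{12\sqrt\chi}H\Big)I^+\lesssim\sqrt{\chi I^+/b}\,\Big(\sqrt{\kappa\Delta}+\operatorname{osc}(Y^k)+\sqrt{P^+}\Big).
$$
By Lemma 9, $\frac\theta\kappa\operatorname{osc}(Y^k)^2\lesssim\theta^2T$. Since $\sqrt\chi/H\le\theta$ and $\chi/b\le\theta/\kappa$,
$$
I^+\lesssim\theta(\Delta+P^++T).\tag{11}
$$

*Step 4: comparison of consecutive residuals.* By Lemma 9, $S^k-S^{k-1}=-B^\top\Theta$ with $\|\Theta\|_1^2/b\le2T$. Subtracting consecutive instances of (6) gives
$$
(\xi^{k+1}-\xi^k)+(p^{k+1}-p^k)+B^\top\mathcal J=0,\qquad\mathcal J=J^{k+1}-J^k-\Theta .
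$$
Pair each of the three terms with $\nu^2Z$. By the definition of $\sigma_i$ and (7),
$$
\langle\xi^{k+1}-\xi^k,\nu^2Z\rangle\ge\Delta-2T-C\theta P^+ .
$$
By $\nu Z=p^{k+1}+\nu E$ and (7),
$$
\langle p^{k+1}-p^k,\nu^2Z\rangle\ge\tfrac12(P^+-P)-C\sqrt\theta(P+P^+).
$$
By (5), (7), $b/H^2=\theta/2$ and $BZ=B\hat X+BE-BX^k$,
$$
|\langle B^\top\mathcal J,\nu^2Z\rangle|\lesssim\frac{\|\mathcal J\|_1^2}b+b\|BZ\|_3^2+\theta\|Z\|_3^2\lesssim I^++T+\theta P^+ .
$$
The three pairings sum to zero. Insert (11) and absorb the small multiples of $P^+$ and $\Delta$:
$$
P^++2\Delta\le(1+C\sqrt\theta)P+CT.\tag{12}
$$

*Step 5: contraction.* From $p^{k+1}=\nu(Z-E)$, (7), (10) and (12),
$$
\begin{aligned}
P_{k+1}&\le\sum_i\nu_i^{k+1}\nu_i^2|z_i|^2+C\sqrt\theta P^+\\
&\le\tfrac12(P^++2\Delta)+C\sqrt\theta P^+\le(\tfrac12+C\sqrt\theta)P+CT .
\end{aligned}
$$
Next, $A^{k+1}=Y^k+G^{k+1}-G^k$. So (7), (9), (11) and (12) give
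$$
T_{k+1}\lesssim I^++\theta P^++\theta^2T+\theta\Delta\lesssim\theta(P+T).
$$
Since $T\le\sqrt\theta\,V_k$, these two bounds give $V_{k+1}\le(\frac12+C\sqrt\theta)V_k$. Choose $\theta$ small. ∎

### 3.4 Proof of Theorem 1

Put $\ell=\max_i\ell_i$ and $\rho_0=\sqrt{\ell/\mu}\,\Gamma/\mu$. Since $\operatorname{osc}(A^0)\le\|\xi^0\|_1$, we have $V_0\le2\ell\Gamma^2$. By Proposition 10, (7), (12) and $\nu_i\ge\mu/4$,
$$
\|X^{k+1}-X^k\|+\|\hat X^{k+1}-X^k\|\lesssim(3/4)^{k/2}\rho_0 .
$$
Thus $X^k$ and $\hat X^k$ converge to a common limit. All agents have the same limit, because $BX^k\to0$.

The quantities $p^k$, $J^k$ and $S^k-S^{k-1}$ tend to zero geometrically, and the components of every $S^k$ sum to zero. By (6), $\xi^k$ converges to a vector whose components sum to zero. Subdifferentials have closed graphs, so the limit of $X^k$ is $X^*$. Therefore
$$
\|X^k-X^*\|\le C(3/4)^{k/2}\rho_0.\tag{13}
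$$
Now $(3/4)^{K/2}\le\varepsilon/N$ and $\sqrt{\ell/\mu}\le\sqrt\kappa\le\sqrt\theta N$. For small $\theta$, this gives $\|X^K-X^*\|\le\varepsilon\Gamma/\mu$.

The first valid stage has $N=O(N_*)$, and all later stages are valid. Stage costs grow geometrically, which gives the stated counts.

It remains to remove global smoothness. Apply the second part of Lemma 4 with $U=\hat X^{k+1}$. Every query point $Y$ of Slide satisfies
$$
\|Y-\hat X^{k+1}\|^2\lesssim\mu^{-1}\|X^k-\hat X^{k+1}\|_1^2\lesssim\mu^{-3}P^+\lesssim\rho_0^2 .
$$
The other queries are at $x_0+e_1$ or on segments between iterates. For a suitable absolute $C_0$, all queries of a valid stage, and its limit, lie within $\rho=1+C_0\rho_0$ of $x_0$. This radius does not involve $L$.

Apply the result to the extensions from Lemma 5, which are $2L$-smooth and have the same $\ell_i$ and $\Gamma$. Their valid stages coincide with those for the original functions. Their minimizer lies in the ball where the gradients agree, so it is $x^*$. ∎

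### 3.5 Removing the accuracy input

**Corollary 11.** Under the assumptions of Theorem 1, an algorithm with no input other than $x_0$ achieves, after $t$ rounds and for all sufficiently large $t$,
$$
\max_i|x_i-x^*|\le\exp\Big(-\frac{c\,t}{\sqrt{\kappa\chi}\,\log^2(2\kappa\chi)}\Big),
$$
where $c>0$ is absolute.

*Proof.* Take $n=1$ and let every stage run indefinitely. Give round $j$ of stage $s$ the label $2s^2j$, and execute rounds in order of their labels. Since $\sum_s1/(2s^2)<1$, stage $s$ receives at least $\lfloor t/(2s^2)\rfloor$ of the first $t$ rounds. Let $k_s$ be the number of phases it has completed.

To form its output, an agent starts at $x_0$. For $s=1,\dots,t$ in turn, it projects onto the ball of radius $t(3/4)^{k_s/2}$ about its current iterate in stage $s$.

Let $s_*$ be the first valid stage. For large $t$, (13) shows that every ball with $s\ge s_*$ contains $x^*$. After projection $s_*$ the error is at most $2t(3/4)^{k_{s_*}/2}$, and later projections do not increase it. Finally, $2^{s_*}=O(\sqrt{\kappa\chi})$, and $k_{s_*}=\Omega(t/(s_*^22^{s_*}))$ for large $t$. ∎

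## 4. The convex case

**Algorithm B.** Run stages $s=1,2,\dots$, and output the result of the last completed stage. In stage $s$ put $H=n2^s$, $\beta=\lambda H^2/2$ and $X^0=(x_0,\dots,x_0)$. For $k=0,\dots,s$, put $H_k=n2^k$ and $a_k=\lambda4^{s-k}$, and compute
$$
\begin{aligned}
S^k&=(q_{H_k}(W)-I)\nabla F(X^k),\\
\Psi_k(X)&=F(X)+\tfrac\beta2\|BX\|^2+\textstyle\sum_ir_i(x_i)+\langle S^k,X\rangle,\\
X^{k+1}&=\mathrm{Slide}(\Psi_k,a_k,2^k,X^0).
\end{aligned}
$$
All agents use the same weight $a_k$, and every call starts from $X^0$. The result of the stage is $X^{s+1}$. A stage costs $O(H)$ rounds and $O(H/n)$ gradient calls.

**Proof of Theorem 2.** Assume first that the $f_i$ are globally $L$-smooth. Call a stage valid if
$$
\lambda4^s\ge L,\qquad\beta\ge192\chi L,\qquad\frac{3\chi\gamma^2}\beta\le\varepsilon,\qquad\frac{12\chi^3\zeta^2}{\beta H^4}\le\varepsilon.\tag{14}
$$
The first valid stage has $H=O(H_*)$, and all later stages are valid. Fix one. Lemma 4 applies to each call, since $L\le4^ka_k$ and $2\beta=H_k^2a_k$.

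*A recursion.* Let $\xi_i^*=\nabla f_i(x^*)+v_i$ and
$$
D(X)=\sum_i\big(h_i(x_i)-h_i(x^*)-\langle\xi_i^*,x_i-x^*\rangle\big)\ge0 .
$$
The vector $\Xi^k=\xi^*+S^k$ has mean zero. Put $\eta_k=\chi\|\Xi^k\|^2/(\beta m)$. Then
$$
\begin{aligned}
\Psi_k(X)-\Psi_k(X^*)&=D(X)+\langle\Xi^k,\Pi X\rangle+\tfrac\beta2\|BX\|^2\\
&\ge D(X)+\tfrac\beta4\|BX\|^2-m\eta_k.
\end{aligned}\tag{15}
$$
Define $M_k=\frac1m\big(D(X^k)+\frac\beta4\|BX^k\|^2\big)$ for $k\ge1$, and $M_0=LR^2/2$. Lemma 4 with $U=X^*$ gives
$$
M_{k+1}\le4a_kR^2+\eta_k.\tag{16}
$$
By (2), or by smoothness when $k=0$, we have $\|\nabla F(X^k)-\nabla F(X^*)\|^2\le2LmM_k$. With $q=q_{H_k}(W)$,
$$
\Xi^k=(q-I)\big(\nabla F(X^k)-\nabla F(X^*)\big)+\Pi v+q\,\Pi\nabla F(X^*).
$$
So (3) and (14) give
$$
\eta_k\le\frac{M_k}{32}+\varepsilon+\frac{3\chi\zeta^2}\beta\min\Big\{1,\frac{2\chi}{H_k^2}\Big\}^2.\tag{17}
$$
The last term is at most $16^{s-k}\varepsilon$. Hence $M_{k+1}\le M_k/32+6\cdot16^{s-k}\varepsilon$. Since $M_0\le4^s\varepsilon$, induction gives $M_k\le12\cdot16^{s+1-k}\varepsilon$. In particular, $M_{s+1}\le12\varepsilon$.

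*Accuracy.* Let $X=X^{s+1}$. Then $d_X^2\le48\chi\varepsilon/\beta$, so (14) gives $Ld_X^2\le\varepsilon/4$ and $\gamma d_X\le4\varepsilon$.

Since $\nabla\bar f(x^*)=-\bar v$, the objective error in the theorem equals
$$
\frac1m\sum_i\Big(D_{\bar f}(x_i,x^*)+\big[r_i(x_i)-r_i(x^*)-\langle v_i,x_i-x^*\rangle\big]+\langle v_i-\bar v,x_i-\bar x\rangle\Big).
$$
Smoothness and (2) give $D_{f_j}(x_i,x^*)\le2D_{f_j}(x_j,x^*)+L|x_i-x_j|^2$. Average this over $i$ and $j$. The absolute error is at most $2M_{s+1}+2Ld_X^2+\gamma d_X\le29\varepsilon$.

*Local smoothness.* Since $\min\{1,y\}^2\le y$, the last term of (17) is also at most $a_k\zeta^2/L^2$. Put $\tilde R=R+\zeta/L$. Then $\eta_k\le M_k/32+a_k\tilde R^2$. Induction with (16) gives $M_k\le32a_k\tilde R^2$ and $\eta_k\le2a_k\tilde R^2$ for $k\le s$.

By (15), $\Psi_k(X^*)-\inf\Psi_k\le m\eta_k$. Lemma 4 therefore places all query points and outputs within $2\sqrt m\tilde R$ of $X^*$. Each of their components is within $3\sqrt m\tilde R$ of $x_0$. Lemma 5 with $\mu=0$ completes the proof. ∎

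## 5. Proof of Theorem 3

We use the classical fact that anonymous agents cannot quickly distinguish a cycle from a long repetition of it [16]. Nesting such repetitions forces the agents to solve many different problems in succession.

Fix a $C^2$ function $\phi$ that vanishes outside $(-1,1)$ and satisfies $|\phi''|\le\frac12$ and $\phi'(0)=c_0>0$. Put
$$
k=\Big\lfloor\frac{c_0}{200\varepsilon}\Big\rfloor\ge1,\qquad\alpha=\frac k{k+1},\qquad\delta=\frac1{12k}.
$$

*The instances.* We construct cycles $\mathcal I_0,\dots,\mathcal I_k$ with $f_i(x)=\frac12(x-b_i)^2$ and $b_i\in\{0,1\}$. Each has $\Gamma\le\sqrt m$. Let $m_j$ be the length of $\mathcal I_j$.

The cycle $\mathcal I_0$ consists of three zeros. The cycle $\mathcal I_{j+1}$ consists of $M$ consecutive copies of the pattern of $\mathcal I_j$, followed by $Mm_j/k$ ones, where $M$ is a multiple of $k$. The copies contain a fraction $\alpha$ of the agents. Choose $M$ so large that at least a fraction $\alpha^2$ of all agents lie in complete copies at distance greater than $t(m_j)$ from the new block. During the first $t(m_j)$ rounds, these agents behave exactly as their counterparts in $\mathcal I_j$.

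The minimizer of $\mathcal I_j$ is $x_j^*=1-\alpha^j$. Consecutive minimizers differ by at least $1/(e(k+1))\ge2\delta$. So the intervals $\Omega_j=(x_j^*-\delta,x_j^*+\delta)$, for $1\le j\le k$, are disjoint and avoid $0$.

*Each interval must be queried.* We claim that on $\mathcal I_j$, with $j\ge1$, at least half of the agents query a point of $\Omega_j$ within $t(m_j)$ rounds.

Suppose not. Add $\delta^2\phi((x-x_j^*)/\delta)$ to the loss of every agent that makes no such query. The new instance is in the class, has the same $\Gamma$, and produces the same execution for $t(m_j)$ rounds. Its objective has derivative at least $c_0\delta/2$ at $x_j^*$, so its minimizer is at least $c_0\delta/3$ away from $x_j^*$. The same output is accurate for both instances, which forces $c_0\delta/3\le4\varepsilon$. This contradicts the choice of $k$.

*Counting.* On $\mathcal I_j$, let $Q_j$ be the average over agents of the number of intervals among $\Omega_1,\dots,\Omega_j$ queried within $t(m_j)$ rounds. The construction and the claim give $Q_{j+1}\ge\alpha^2Q_j+\frac12$. Therefore
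$$
Q_k\ge\frac{k\,\alpha^{2k}}2\ge\frac k{2e^2}=\Omega(1/\varepsilon).\qquad∎
$$

## 6. Scope

These are complexity results. We have not optimized the absolute constants or tested the algorithms numerically. Unlike the method of [6], ours require the user to choose between the convex and strongly convex algorithms.

Theorem 1 requires each loss to be strongly convex and the regularizer to be common. It does not cover the eventual linear rate of [7] for private partly smooth terms.

In Theorem 2, accuracy is requested in units of $R^2$. The algorithm does not use $R$, but prescribing an absolute error requires a bound on it. The term $\sqrt\chi\,\gamma R/\varepsilon$ has the order of the nonsmooth communication lower bound in [4]. That bound concerns subgradient oracles, and we do not claim a matching lower bound for proximal oracles.
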